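\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{notation}[defn]{Notation}
\newtheorem{recoll}[defn]{Recollection}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\SH}[1]{\mathcal{SH}(#1)}
\newcommand{\SHet}[1]{\mathcal{SH}_{\text{\'et}}(#1)}
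\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}

\title{A short proof that étale motivic spectra are \texorpdfstring{$\eta$}{eta}-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Mattis and Tubach that inverting the Hopf map $\eta$ kills the stable étale motivic homotopy category of any scheme. Once $\eta$ is inverted, $\Gm$ has Euler characteristic $2$, and its homotopy quotient by $\pm1$ has Euler characteristic $1$. Étale descent identifies the two objects. The only geometric inputs are homotopy invariance, Mayer--Vietoris, and descent along one double cover.
\end{abstract}

\tableofcontents

\section*{Introduction}

The topological Hopf map is stably nilpotent. Its algebraic counterpart, the projection $\A^2\setminus\{0\}\to\PP^1$, defines a map $\eta\colon\Gm\to\Sph$ in the motivic stable homotopy category $\SH{S}$ which behaves quite differently: by Morel's work \cite{Morel}, inverting $\eta$ over a perfect field produces a sphere whose endomorphism ring is the Witt ring. Mattis and Tubach discovered that nothing of this survives in the étale (hypercomplete) category $\SHet{S}$. The purpose of this note is to give a short proof of their main theorem \cite[Theorem A]{MT}.

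\begin{introthm}[Theorem~\ref{thm:main}]
Let $S$ be any scheme and let $X\in\SHet{S}$. Then $X[\eta^{-1}]$ and the mapping telescope of $\eta$ on $X$ are zero, and $X$ is $\eta$-complete. If $X$ is compact, then some power of $\eta$ acts by zero on $X$.
\end{introthm}

The proof in \cite{MT} reduces to algebraically closed fields, using compact generation and a conservativity theorem which rest on bounds for étale cohomological dimension. Over such a field it shows that $\eta^4=0$, using the rigidity theorem of \cite{Bachmann}, Morel's computation of the endomorphisms of the sphere, and the vanishing of the fourth and fifth stable stems. A second route is suggested by the theory of norms. Bachmann and Hoyois show that, over a field, a normed spectrum on which $\eta$ is invertible is zero \cite[\S12]{BH}, and it is observed in \cite{MT} that commutative algebras in $\SHet{S}$ are normed. This route needs the construction of the norm functors, Morel's computation, and formulas for norms of quadratic forms.

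Our proof uses none of these results and involves no reduction to fields. Suppose that $\eta$ has been inverted, so that $\Gm$ becomes the sum $\one\oplus\one$ of two copies of the unit. We compute its homotopy orbits for the involution $t\mapsto -t$, and find
\[
\one\oplus P\oplus\Sigma^{-1}P,\qquad\text{where } P=\Sigma^\infty\R\mathrm{P}^\infty .
\]
If $2$ is invertible on $S$, étale descent says that these orbits are $\Gm/{\pm1}\cong\Gm$ again. Taking Euler characteristics gives $2=1+\chi(P)-\chi(P)$, so $1=0$. A Mayer--Vietoris argument then removes the assumption on $S$.

The computation of the orbits has two steps, and both have precedents. The first (Lemma~\ref{lem:split}) is an equivariant form of Haution's $\eta$-periodic splitting of the complement of the zero section of a line bundle \cite[\S2.2]{Haution}. The second (Lemma~\ref{lem:swap}) uses the familiar description of the smash square of a sphere as the sphere of the regular representation, which underlies the construction of power operations, see e.g.\ \cite{Voevodsky}. The idea of obtaining nilpotence from power operations goes back to Nishida \cite{Nishida}, and is also behind the argument of Bachmann and Hoyois. What we add is the resulting formula for the orbits, and the observation that it is incompatible with descent. We prove both steps in full.

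\section{Recollections on periodic objects and Euler characteristics}

This section is formal. Let $\cE$ be a stable presentably symmetric monoidal $\infty$-category with unit $\Sph$. Let $\nu\colon G\to\Sph$ be a map with $G$ invertible, and let
\[
G\xrightarrow{\ \nu\ }\Sph\xrightarrow{\ q\ }K\xrightarrow{\ \partial\ }\Sigma G
\]
be its cofiber sequence.

\begin{defn}
An object $X$ is \emph{$\nu$-periodic} if $K\otimes X=0$. It is \emph{$\nu$-complete} if it is local for all maps $f$ such that $K\otimes f$ is an equivalence. The \emph{mapping telescope} of $\nu$ on $X$ is
\[
M_\nu(X)=\colim\big(X\xrightarrow{\nu}G^{-1}\otimes X\xrightarrow{\nu}G^{-2}\otimes X\to\cdots\big),
\]
and $\nu$ is \emph{weakly nilpotent} if $M_\nu(\Sph)=0$.
\end{defn}

The $\nu$-periodic objects are closed under limits, colimits, and internal homs out of arbitrary objects. Hence they form a stable presentably symmetric monoidal $\infty$-category $\cE[\nu^{-1}]$, and the localization $X\mapsto X[\nu^{-1}]$ is symmetric monoidal \cite[Proposition 2.2.1.9]{HA}. It sends $\nu$ to an equivalence.

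\begin{lem}\label{lem:formal}
Suppose that $\cE[\nu^{-1}]=0$. Then every $X\in\cE$ is $\nu$-complete and satisfies $M_\nu(X)=0$. If $X$ is compact, then $\nu^{\otimes n}\otimes X$ is null for some $n$.
\end{lem}
\begin{proof}
If $K\otimes f$ is an equivalence, then the cofiber of $f$ is periodic, hence zero. So every object is complete.

Next we recall why $\nu^{\otimes2}\otimes K$ is null (cf.\ \cite[\S2]{Balmer}). Put $\nu_K=\nu\otimes K\colon G\otimes K\to K$. As $\nu_K\circ(G\otimes q)=q\circ\nu=0$, the map $\nu_K$ factors through $G\otimes\partial$. As $G$ is invertible, the symmetry of $G\otimes G$ is multiplication by an element of $\pi_0\End(\Sph)$. Therefore $\partial\circ\nu_K=\nu\otimes\partial$ is a multiple of $G\otimes(\Sigma\nu\circ\partial)=0$. Together these give $\nu_K\circ(G\otimes\nu_K)=0$.

Thus $K\otimes M_\nu(X)$ is the colimit of a sequence in which any two consecutive maps have null composite, and it vanishes by the Milnor sequence. So $M_\nu(X)$ is periodic, hence zero. If $X$ is compact, then $\colim_n\pi_0\map(X,G^{-n}\otimes X)=0$, so the identity of $X$ dies at a finite stage.
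\end{proof}

To show that a category is zero we will use the following criterion.

\begin{lem}\label{lem:euler}
Let $\cC$ be a stable presentably symmetric monoidal $\infty$-category with unit $\one$. If $\one\oplus\one\simeq\one\oplus P\oplus\Sigma^{-1}P$ for some $P\in\cC$, then $\cC=0$.
\end{lem}
\begin{proof}
A dualizable object $M$ has an Euler characteristic $\chi(M)\in\pi_0\End(\one)$, the trace of its identity (see \cite[Chapter III]{LMS}). It is additive on direct sums and multiplicative on tensor products, with $\chi(\one)=1$. Moreover $\chi(\Sigma\one)=-1$, because the symmetry of $S^1\wedge S^1$ has degree $-1$. The object $P$ is a retract of $\one\oplus\one$, so it is dualizable, and
\[
2=1+\chi(P)-\chi(P)=1 .
\]
Hence the identity of $\one$ is null, and $\cC=0$.
\end{proof}

\section{Recollections on étale motivic spectra}

Let $S$ be a scheme. The category $\SHet{S}$ is obtained from pointed étale hypersheaves on smooth $S$-schemes by contracting $\A^1$ and tensor-inverting $\PP^1$, see \cite[\S5]{Bachmann}. The map $\eta\colon\Sigma^\infty(\Gm,1)\to\Sph$ is the $\PP^1$-desuspension of
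\[
h\colon\A^2\setminus\{0\}\to\PP^1,\qquad (x,y)\mapsto[x:y].
\]

\begin{notation}
We put $\cC=\SHet{S}[\eta^{-1}]$ and write $\one$ for its unit. All schemes are taken over $S$. For a smooth $S$-scheme $X$, let $[X]\in\cC$ be the image of $\Sigma^\infty_+X$. Let $T=\cofib([\Gm]\to\one)$; it is the image of the pointed sheaf $\A^1/\Gm$.
\end{notation}

\begin{recoll}\label{rec:axioms}
The following properties are immediate from the construction of $\cC$.
\begin{enumerate}
\item[(a)] We have $[X\times X']\simeq[X]\otimes[X']$, and $[\A^1]\to\one$ is an equivalence.
\item[(b)] An open cover $X=U\cup V$ gives a cofiber sequence $[U\cap V]\to[U]\oplus[V]\to[X]$.
\item[(c)] If $Y\to X$ is a torsor under the constant group $C_2$ of order two, then $[Y]_{hC_2}\simeq[X]$. Indeed, $Y\to X$ is an étale cover whose \v{C}ech nerve is the bar construction of the action.
\item[(d)] The map $[h]$ is an equivalence, $[\Gm]\simeq\one\oplus\one$, and $T\simeq\Sigma\one$. All three hold because $\eta$ is an equivalence in $\cC$.
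\end{enumerate}
\end{recoll}

We will work in the category $\cC^{BC_2}=\Fun(BC_2,\cC)$ of objects with a $C_2$-action. Colimits and tensor products there are computed on underlying objects, and a map is an equivalence as soon as its underlying map is one. A smooth scheme with an involution gives an object of $\cC^{BC_2}$. Objects of $\cC$ are given the trivial action.

\begin{notation}
We write $\Gm^-$ for $\Gm$ with the involution $t\mapsto-t$, and put $T^-=\cofib([\Gm^-]\to\one)\in\cC^{BC_2}$. We write $P\in\cC$ for the image of the pointed space $BC_2=\R\mathrm{P}^\infty$, so that $\one_{hC_2}\simeq\one\oplus P$.
\end{notation}

\section{Weak nilpotence of \texorpdfstring{$\eta$}{eta}}

The first two lemmas compute $[\Gm^-]_{hC_2}$. They hold over any base, and they do not use descent along double covers.

\begin{lem}\label{lem:split}
In $\cC^{BC_2}$ we have $[\Gm^-]\simeq\one\oplus\Sigma^{-1}T^-$.
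\end{lem}
\begin{proof}
Let $C_2$ act on the source and target of $h$ by changing the sign of $y$. For an invariant open subset $U\subset\PP^1$, put $F(U)=\cofib([h^{-1}U]\to[U])\in\cC^{BC_2}$. By (d) we have $F(\PP^1)=0$.

Consider the charts $U_x=\{x\neq0\}$ and $U_y=\{y\neq0\}$ of $\PP^1$. The functions $x$, $y$ and $y/x$, respectively, give equivariant isomorphisms
\[
h^{-1}U_x\cong U_x\times\Gm,\qquad h^{-1}U_y\cong U_y\times\Gm^-,\qquad U_x\cap U_y\cong\Gm^-,
\]
the first two of which identify $h$ with the projection. Both charts are affine lines, so by (a)
\[
F(U_x)\simeq T,\qquad F(U_y)\simeq T^-,\qquad F(U_x\cap U_y)\simeq[\Gm^-]\otimes T .
\]
Since $F(\PP^1)=0$, property (b) gives $[\Gm^-]\otimes T\simeq T\oplus T^-$. We conclude using $T\simeq\Sigma\one$.
\end{proof}

\begin{lem}\label{lem:swap}
In $\cC$ we have $(T^-)_{hC_2}\simeq P$.
\end{lem}
\begin{proof}
For $M\in\cC$, let $M^{\otimes2}\in\cC^{BC_2}$ denote $M\otimes M$ with the action exchanging the factors. We first show that $T\otimes T^-\simeq T^{\otimes2}$. Equip $W=\A^1\times(\A^2\setminus\{0\})$ with the involution
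\[
(s,x,y)\mapsto(s,\,x+sy,\,-y),
\]
and let $W_0$ and $W_1$ be the fibers at $s=0$ and $s=1$. Their inclusions into $W$ are equivariant, so by (a) they give equivalences $[W_0]\simeq[W]\simeq[W_1]$ over $\one$ in $\cC^{BC_2}$. The cofiber of $[W_i]\to\one$ is the image of the pointed sheaf
\[
\A^2/(\A^2\setminus\{0\})=(\A^1/\Gm)\wedge(\A^1/\Gm)
\]
with the induced action. For $s=0$ the involution is $(x,y)\mapsto(x,-y)$, so this cofiber is $T\otimes T^-$. For $s=1$ the involution exchanges the coordinates $x+y$ and $x$, so the cofiber is $T^{\otimes2}$.

Now we use the equivalence $T\simeq\Sigma\one$ twice, to obtain in $\cC^{BC_2}$
\[
\Sigma T^-\simeq T\otimes T^-\simeq T^{\otimes2}\simeq(\Sigma\one)^{\otimes2}.
\]
The last object is the image of the space $S^1\wedge S^1$ with its factors exchanged. This space is $\Sigma S^\sigma$, where $S^\sigma=\cofib((C_2)_+\to S^0)$ is the sphere of the real sign representation. Hence $T^-$ is the image of $S^\sigma$, and $(T^-)_{hC_2}\simeq\cofib(\one\to\one_{hC_2})\simeq P$.
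\end{proof}

Let $Q=\{(b,c)\in\A^2: b^2-4c\neq0\}$ be the scheme of separable polynomials $z^2-bz+c$.

\begin{prop}\label{prop:Q}
In $\cC$ we have $[Q]\simeq\one\oplus P\oplus\Sigma^{-1}P$.
\end{prop}
\begin{proof}
Let $Y=\{(u,v)\in\A^2:u-v\neq0\}$, with the involution exchanging $u$ and $v$. The map $Y\to Q$, $(u,v)\mapsto(u+v,uv)$, is the $C_2$-torsor of orderings of the two roots. The map $Y\to\Gm^-$, $(u,v)\mapsto u-v$, is equivariant, and forgetting the actions it is a trivial $\A^1$-bundle. By (c), (a) and Lemmas~\ref{lem:split} and~\ref{lem:swap},
\[
[Q]\simeq[Y]_{hC_2}\simeq[\Gm^-]_{hC_2}\simeq\one_{hC_2}\oplus\Sigma^{-1}(T^-)_{hC_2}\simeq\one\oplus P\oplus\Sigma^{-1}P.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For every scheme $S$ we have $\SHet{S}[\eta^{-1}]=0$. Consequently, every $X\in\SHet{S}$ satisfies $X[\eta^{-1}]=M_\eta(X)=0$ and is $\eta$-complete, and $\eta$ acts nilpotently on $X$ if $X$ is compact.
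\end{thm}
\begin{proof}
By Lemma~\ref{lem:formal} it suffices to show that $\cC=0$. By Lemma~\ref{lem:euler} and Proposition~\ref{prop:Q}, this follows once we know that $[Q]\simeq[\Gm]$, since $[\Gm]\simeq\one\oplus\one$.

If $2$ is invertible on $S$, then $(b,c)\mapsto(b^2-4c,b)$ is an isomorphism $Q\cong\Gm\times\A^1$. This proves the theorem for such $S$.

In general, let $j\colon S[1/2]\to S$ be the open immersion. If $E\in\SHet{S}$ is $\eta$-periodic, then so is $j^*E$, which is therefore zero by the first case. For every smooth $S[1/2]$-scheme $Z$, the adjunction $j_\sharp\dashv j^*$ then gives $\map([Z],E)\simeq\map(\Sigma^\infty_+Z,j^*E)=0$. Thus $[Z]=0$ in $\cC$.

Now let $Z$ be any smooth $S$-scheme, and let $U\subset Z$ be an open subset containing all points of residue characteristic $2$. Applying (b) to the cover $Z=U\cup Z[1/2]$ shows that $[U]\simeq[Z]$. The open subsets $Q$ and $B=\{b\neq0\}=\Gm\times\A^1$ of $\A^2$ have the same points of residue characteristic $2$. Hence
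\[
[Q]\simeq[Q\cap B]\simeq[B]\simeq[\Gm].\qedhere
\]
\end{proof}

We end with two remarks which are not needed for the proof.

\begin{rmk}
Apart from Zariski descent, we only used \v{C}ech descent along $Y\to Q$. The same proof therefore applies to étale motivic spectra built from sheaves instead of hypersheaves, and to the topology generated by Zariski covers and finite étale surjections.
\end{rmk}

\begin{rmk}
The proof gives no exponent, and for general $S$ there is none. Indeed, $\eta$ is not nilpotent in $\SHet{\R}$, so the relation $\eta^4=0$ conjectured in \cite{MT} fails over $\R$, and hence over $\Z$. This follows from a classical computation with the $C_2$-equivariant Hopf map. Taking complex points satisfies étale hyperdescent \cite{DI}, so together with complex conjugation it defines a symmetric monoidal functor $\SHet{\R}\to\Fun(BC_2,\mathrm{Sp})$. Let $\rho\colon\Sph\to\Sigma^\infty(\Gm,1)$ be the point $-1$. The realization of $\eta\rho$ comes from an equivariant stable self-map of the sphere. This map has degree $0$, and on fixed points it has the degree of $\R^2\setminus\{0\}\to\R\mathrm{P}^1$, which is $\pm2$. It is therefore the element $\pm(2-[C_2])$ of the Burnside ring. Its image in $KU^0(BC_2)=\Z\oplus\Z_2\cdot(1-L)$, where $L$ is the sign line bundle, is $\pm(1-L)$. Finally, $(1-L)^n=2^{n-1}(1-L)\neq0$ for all $n\geq1$.
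\end{rmk}

\end{document}
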